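\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Ical}{\mathcal I}
\newcommand{\KK}{\mathcal K}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bt}{\mathbf t}
\newcommand{\bh}{\mathbf h}
\newcommand{\bv}{\mathbf v}
\newcommand{\bfm}{\mathbf m}

\begin{document}

\title{\textbf{The twisted $r$-spin potential in $K$-theory}}
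\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chiodo and Zvonkine twisted the $r$-spin Gromov--Witten potential of a
target~$X$ by the Chern characters of $R\pi_*\Lcal$ and described the
result by second order differential operators.

We lift their theorem from cohomology to integral $K$-theory, in every
genus. Integrals become holomorphic Euler characteristics, the twist may
involve any $\lambda$-operations of all the classes
$R\pi_*(\Lcal^a\otimes f^*E)$, and Ramond insertions are allowed. The
twisted potential is then obtained from the untwisted one by an explicit
affine change of variables. The underlying identity holds on the base of
any family of $r$-spin curves. Its proof uses neither a Riemann--Roch
formula nor the factorization property of the virtual class.
\end{abstract}

\section{Introduction}

In~\cite{CZ} A.~Chiodo and D.~Zvonkine inserted the classes
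$\ch_d(R\pi_*\Lcal)$, where $\Lcal$ is the universal spinor bundle, into
the $r$-spin Gromov--Witten potential of a target~$X$. They proved that
such an insertion acts as the quantization, in the sense
of~\cite{Gi}, of
\begin{equation}\label{eq:CZ}
\frac{z^d}{(d+1)!}\;{\rm Id}\otimes{\rm diag}
\Bigl[B_{d+1}\Bigl(\frac1r\Bigr),\dots,
B_{d+1}\Bigl(\frac{r-1}r\Bigr)\Bigr].
\end{equation}
As in~\cite{FP,CG,Ts}, this is a second order operator, and its second
order part comes from the nodes. For certain special twists it can be
replaced by a change of variables, see~\cite{Al,YZ}.

On a stack, the Chern character forgets the torsion of a $K$-class and
the action of the stabilizers on it. Holomorphic Euler characteristics
do see this action. For stable maps without spin structure,
A.~Givental~\cite{GiXI} expressed twisted Euler characteristics through
untwisted ones in all genera, using his adelic form~\cite{GiIX} of the
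Kawasaki--Riemann--Roch formula. He also observed that, once
permutations of the markings are taken into account, the twisting
classes behave like $\kappa$-classes. For spin curves of genus~$0$, the
adelic method was developed by M.~Cazaux~\cite{Ca}.

Here we prove the $K$-theoretic twisting formula for $r$-spin maps of
every genus, Theorem~\ref{thm:main}. We deduce it from an identity
between integral $K$-classes, Theorem~\ref{thm:family}. The proof makes
Givental's observation geometric: we write the twisting class by means
of light marked points and then increase their weights. This kind of
wall-crossing goes back to~\cite{Ha,AG,BM}. It was carried out in
$K$-theory, for quasimaps, by M.~Zhang and Y.~Zhou~\cite{ZZ}.

\subsection{Euler characteristics and Givental's formalism}

\subsubsection{Moduli spaces}
Fix $r\ge2$ and a smooth complex projective variety~$X$. As
in~\cite{CZ}, an \emph{$r$-prestable curve} has a balanced stabilizer
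$\mu_r$ at every node and no other stack structure. An \emph{$r$-spin
structure} with indices $m_i\in\{1,\dots,r\}$ at the markings $x_i$ is a
line bundle $\Lcal$ with an isomorphism
$$
\Lcal^{\otimes r}\cong\omega\bigl(\textstyle\sum_i(1-m_i)x_i\bigr).
$$
The index $r$ is called the \emph{Ramond} index. We write
$X^{r,\bfm}_{g,n,D}$ for the space of stable $r$-spin maps
$f$ of genus~$g$ and degree~$D$.

This space carries a \emph{virtual $r$-spin sheaf} $\Ocal^v$. It is the
product of the pullback of the virtual structure sheaf~\cite{Le} and of
the $K$-theoretic Witten class~\cite{Ch1,PV}. The latter equals
$\lambda_{-1}((R^1\pi_*\Lcal)^\vee)$ when $\Lcal$ has no sections on the
fibres, and its Chern character is $\pm c_W$ plus terms of higher
degree. Both factors have the \emph{forgetting property}: if $p$ forgets
markings of index~$1$, then
\begin{equation}\label{eq:forget}
p^*\Ocal^v=\Ocal^v,
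\end{equation}
compatibly with permutations of the markings.

\subsubsection{Symmetric powers}
We denote by $K(Y)$ the Grothendieck ring of perfect complexes on~$Y$,
with integer coefficients. Let $u=(u_1,u_2,\dots)$ be a finite set of
variables, as large as we please. Elements of $K(Y)[[u]]$ are regarded
as classes of multigraded complexes, so that the Adams operations
satisfy $\Psi^ku_i=u_i^k$. An element is \emph{small} if it vanishes at
$u=0$. For small $A$ we set
$$
\Sym A=\sum_{k\ge0}\Sym^kA .
$$
With rational coefficients this equals $\exp\sum_{k\ge1}\Psi^k(A)/k$.

Let $A$ be a perfect complex on a finite \'etale cover of~$Y$. Tensoring
its values over the sheets $y$, with the usual sign rule, gives a
complex $\prod_yA(y)$ on~$Y$. If $A$ is an extension of $A''$ by $A'$,
the product is filtered by the number of factors taken in~$A'$. Hence
\begin{equation}\label{eq:binomial}
\prod_y(A'+A'')(y)=\sum_J\,\prod_{y\in J}A'(y)\prod_{y\notin J}A''(y).
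\end{equation}
Here the sum is the direct image from the cover that parametrizes
subsets $J$ of the set of sheets. As in~\cite{At}, the class of the
product depends only on the class of~$A$. All products over unordered
points are understood in this way.

\subsubsection{The loop space}\label{sssec:loop}
At a point $x$ of index $m$ we have two lines, $q=\omega|_x$ and
$\ell=\Lcal|_x$, which satisfy $\ell^r=q^m$. Put
$$
\KK_+^m=\bigl(K(X)[q^{\pm1},\ell^{\pm1}]/(\ell^r-q^m)\bigr)[[u]],
\qquad \deg q=1,\quad \deg\ell=\frac mr .
$$
The ring $K(X)[[u]]$ has degree~$0$. An \emph{insertion} $t\in\KK_+^m$
has a value $t(x)$ in the $K$-theory of the base, obtained by pulling
back its coefficients by the evaluation map at~$x$.

Define $\KK^m$ in the same way, but invert all $1-q^k$, $k\ge1$, before
adjoining~$u$. An element $a\in\KK^m$ has Laurent expansions $a_0$ and
$a_\infty$ at $q=0$ and $q=\infty$, taken in the basis
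$1,\ell,\dots,\ell^{r-1}$. Set
\begin{equation}\label{eq:plus}
[a]_+=(\text{terms of $a_0$ of degree}<0)
+(\text{terms of $a_\infty$ of degree}\ge0).
\end{equation}
This is a projection of $\KK=\bigoplus_{m=1}^r\KK^m$ onto
$\KK_+=\bigoplus_{m=1}^r\KK_+^m$. Its kernel is denoted by~$\KK_-$.

Let $m'\in\{1,\dots,r\}$ be the index with $m+m'\in r\ZZ$. The
substitution
$$
q\mapsto q^{-1},\qquad \ell\mapsto\ell q^{-(m+m')/r}
$$
defines an isomorphism $b\mapsto\bar b$ from $\KK^{m'}$ to $\KK^m$. Let
$w_m=1$ for $m<r$ and $w_r=1-q/\ell$. Write $\ct_0$ and $\ct_\infty$ for
the coefficient of the monomial $1$ in the two expansions, and put
\begin{equation}\label{eq:Omega}
\Omega(a,b)=\sum_{m=1}^r
\chi\bigl(X,(\ct_0-\ct_\infty)(w_m\,a^m\,\overline{b^{m'}})\bigr),
\end{equation}
where $a^m$ is the component of $a$ in $\KK^m$. The bar is an involution
that exchanges the two expansions, changes the sign of the degree, and
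fixes~$w_r$. So $\Omega$ is skew-symmetric, and $\KK_+$ and $\KK_-$ are
isotropic.

\subsection{The main result}

A \emph{twist} is a small element
$V=\sum_aE_a\ell^a$ of $K(X)[\ell^{\pm1}][[u]]$. We write
$$
R\pi_*V=\sum_aR\pi_*(\Lcal^{a}\otimes f^*E_a).
$$

\begin{defn}
For small $\bt\in\KK_+$, the \emph{twisted $K$-theoretic $r$-spin
potential} of genus~$g$ is
$$
F^V_g(\bt)=\sum_{D}\sum_{n\ge0}Q^D\,
\chi\Bigl(\Bigl[\bigsqcup_{\bfm}X^{r,\bfm}_{g,n,D}\Big/S_n\Bigr],\;
\Ocal^v\cdot\Sym(R\pi_*V)\cdot\prod_{i=1}^n\bt(x_i)\Bigr).
$$
At a marking of index $m$ we insert the component of $\bt$ in $\KK_+^m$.
The untwisted potential is $F_g=F_g^0$.
\end{defn}

Since there are as many variables $u$ as we wish, the coefficients of
$F^V_g$ include the invariants with ordered markings and with any
product of symmetric powers of the classes
$R\pi_*(\Lcal^a\otimes f^*E)$.

To a twist we attach the operator on $\KK$ of multiplication by
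\begin{equation}\label{eq:box}
\Box=\Sym\Bigl(\frac V{1-q}\Bigr)
=\exp\sum_{k\ge1}\frac{\Psi^k(V)}{k\,(1-q^k)} .
\end{equation}
Over $\ZZ$ this means $\Box=\sum_{d\ge0}\Box_d$ with
\begin{equation}\label{eq:boxd}
\Box_d=\bigl(V^{\otimes d}\otimes\Sym(qP_d)\bigr)^{S_d},
\end{equation}
where $P_d$ is the permutation representation of~$S_d$. The character
$1/\det(1-q\,\cdot)$ of $\Sym(qP_d)$ is rational in~$q$, so
\eqref{eq:boxd} defines an element of each~$\KK^m$. The \emph{dilaton
vector} is $1-q\in\KK^1_+$, and we set
$$
T=[(1-q)\Box]_+-(1-q)\in\KK^1_+ .
$$

\begin{thm}\label{thm:main}
Let $\bv=\bt+(1-q)$ and define $\bt'$ by $\bt'+(1-q)=[\Box\bv]_+$. Then
\begin{align*}
F^V_g(\bt)&=F_g(\bt')\qquad\text{for }g\ge2,\\
F^V_1(\bt)&=F_1(\bt')+{\rm const},\\
F^V_0(\bt)&=F_0(\bt')-\tfrac12\Omega(\Box\bv,[\Box\bv]_+)
-\tfrac12\sigma(\bt)+{\rm const}.
\end{align*}
The constants depend on neither $\bt$ nor $Q$. The term $\sigma$ is
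additive in $\bt$ and independent of~$Q$. It involves only the
components of $\bt$ of index $r$ or $r/2$.
\end{thm}

The corrections in genus $0$ and $1$ only cancel the terms of
$F_g(\bt')$ that correspond to unstable values of $(g,n,D)$. Every
twisted invariant is given without correction by the next theorem.

Let $\pi\colon\Ccal\to B$ be a family of $r$-prestable spin curves over
a Deligne--Mumford stack of finite type over~$\CC$, with markings
$x_1,\dots,x_n$ and a map $f\colon\Ccal\to X$. No stability is assumed.
Let $B_k\to B$ be the space of ways of adding $k$ distinct points
$y_1,\dots,y_k$ of index~$1$ to the curves, compactified by bubbling
(see Section~\ref{sec:exp}). Let $p_k\colon[B_k/S_k]\to B$ be the
projection.

\begin{thm}\label{thm:family}
For every twist $V$ and all insertions $t_i\in\KK_+^{m_i}$ we have, in
$K(B)[[u]]$,
$$
\Sym(R\pi_*V)\prod_{i=1}^nt_i(x_i)
=\sum_{k\ge0}Rp_{k*}\Bigl(\prod_{i=1}^n[\Box t_i]_+(x_i)
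\prod_{j=1}^kT(y_j)\Bigr).
$$
The same holds if markings with equal indices and equal insertions are
unordered.
\end{thm}

\begin{rem}
Take $V=(u_1+u_2+\cdots)\ell$ and put
$s_d=\sum_{k,i}k^{d-1}u_i^k$. Then
$\ch\Sym(R\pi_*V)=\exp\sum_ds_d\ch_d(R\pi_*\Lcal)$. Substituting $q=e^z$
and $\ell=e^{mz/r}$ in \eqref{eq:box}, we find
$$
\log\Box^{-1}=\sum_{d\ge-1}s_d\,\frac{B_{d+1}(m/r)}{(d+1)!}\,z^d .
$$
So the transformations \eqref{eq:CZ} are the Laurent coefficients of
$\log\Box^{-1}$ at one of its poles. The twisted invariants
of~\cite{CZ} with algebraic insertions can be read off from $F^V_g$, see
Proposition~\ref{pro:coh}.
\end{rem}

\begin{rem}
If all $m_i<r$, the simplest linear term of Theorem~\ref{thm:family} is
$R\pi_*\Lcal=Rp_{1*}\ell(y_1)$. The formula of~\cite{Ch3}, on which
\cite{CZ} rests, is the Riemann--Roch evaluation of this class. We do
not give a new proof of that evaluation. Nor do we express the untwisted
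series $F_g$ through the cohomological potential; this would require a
spin version of~\cite{GiIX}.
\end{rem}

\subsection{Plan of the paper}
Section~\ref{sec:exp} introduces the spaces that interpolate between the
fibre power $\Ccal^k$ and~$B_k$. In Section~\ref{sec:walls} we compare
direct images from these spaces and prove Theorem~\ref{thm:family}. In
Section~\ref{sec:quant} we treat the unstable terms and prove
Theorem~\ref{thm:main}. Section~\ref{sec:cons} contains consequences.

\section{Expansions of $r$-prestable curves}\label{sec:exp}

We fix a family $\Ccal\to B$ as in Theorem~\ref{thm:family}. In this
section all points are ordered. Every construction is equivariant under
their permutations.

\subsection{The spinor bundle of an expansion}

An \emph{expansion} over a $B$-scheme $S$ is an $n$-marked $r$-prestable
curve $\Ccal'$ with a morphism $c\colon\Ccal'\to\Ccal_S$ that respects
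the markings. On each fibre $c$ must contract some trees of rational
curves and be an isomorphism elsewhere. The expansion maps to $X$ by
$f\circ c$.

A \emph{tail} is a contracted tree $\Ecal_e$ that is cut off by a single
node~$e$. It contains at most one marking. Let $m_e$ be the index of
this marking, and $m_e=1$ if there is none. In the versal deformation of
$\Ccal'$ the tail is a Cartier divisor, so it defines a line bundle on
any family. Put
\begin{equation}\label{eq:Lprime}
\Lcal'=c^*\Lcal\otimes\Ocal\bigl(\textstyle\sum_em_e\Ecal_e\bigr).
\end{equation}
This is an $r$-spin structure on $\Ccal'$ with the same indices. Indeed,
a chain inserted at a node does not change~$\omega$. At a tail, a local
coordinate $w$ is replaced by $w'=w/\varepsilon$, where $\varepsilon$ is
the smoothing parameter of the coarse node. We have
$w^{m-1}dw=\varepsilon^mw'^{\,m-1}dw'$, and $\varepsilon$ vanishes to
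order $r$ along~$\Ecal_e$.

The functor $\Lcal\mapsto\Lcal'$ is fully faithful, because
$c_*\Ocal=\Ocal$. An $r$-prestable curve has $r^{2g}$ spin structures
with given admissible indices~\cite{Ch2}. So the functor is an
equivalence between spin structures on $\Ccal_S$ and on~$\Ccal'$. From
now on, $q$ and $\ell$ at a point of an expansion are the fibres of
$\omega_{\Ccal'}$ and of~$\Lcal'$.

\subsection{Light points}

We add extra points in the smooth locus of $\Ccal'$. They have index~$1$
and do not affect~$\Lcal'$. A point is called \emph{heavy} if it may not
coincide with any other point. We use two kinds of rules for collisions.

\begin{itemize}
\item[(I$_d$)] Here $d\ge0$. Each marking is either heavy or
\emph{open}, and all extra points are \emph{light}. Light points may
coincide freely with each other. At most $d$ of them may coincide with
an open marking.
\item[(II$_d$)] Here $d\ge1$. All markings are heavy, and each extra
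point is heavy or light. At most $d$ light points may coincide.
\end{itemize}

An expansion with extra points is \emph{stable} if every contracted
component has either at least three nodes, or two nodes and at least one
point, or one node and a set of points that is not allowed to coincide.

These are Hassett's conditions~\cite{Ha} relative to $\Ccal$. Heavy
points have weight~$1$. In (I$_d$), light points have a very small
weight $\eta$ and open markings have weight $1-d\eta$. In (II$_d$),
light points have weight $1/d$. Stable expansions therefore form a
Deligne--Mumford stack proper over~$B$; see \cite{Ha,AG,BM} for the
coarse curves and \cite{AV,Ol} for the stack structure at the nodes. Its
formation commutes with base change.

A contraction of rational trees deforms uniquely with its source. If a
node of $\Ccal$ is replaced by a chain, its smoothing parameter is the
product of those of the nodes of the chain. Hence the stack of stable
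expansions is flat over~$B$, and it is smooth when $\Ccal\to B$ is
versal.

By definition, $B_k$ is the stack of stable expansions with $k$ extra
points in which all points are heavy. For $B=X^{r,\bfm}_{g,n,D}$, the
equivalence \eqref{eq:Lprime} gives
\begin{equation}\label{eq:Bk}
B_k=X^{r,(\bfm,1,\dots,1)}_{g,n+k,D}.
\end{equation}

At the other extreme, all collisions are allowed.

\begin{pro}\label{pro:light}
Let $Y$ be the stack of stable expansions with $k$ light points for the
rule {\rm(I$_d$)}, where $d\ge k$ and all markings are open. Let
$p\colon[Y/S_k]\to B$ be the projection. Then
$$
Rp_*\Bigl(\prod_it_i(x_i)\prod_jV(y_j)\Bigr)
=\Sym^k(R\pi_*V)\prod_it_i(x_i).
$$
\end{pro}

\begin{proof}
These expansions have no tails. So $\Lcal'=c^*\Lcal$, and the classes
$t_i(x_i)$ are pulled back from~$B$. The product of the $V(y_j)$ is the
pullback of $V^{\boxtimes k}$ by the morphism
$$
\rho=(c(y_1),\dots,c(y_k))\colon Y\longrightarrow
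\Ccal^k=\Ccal\times_B\dots\times_B\Ccal .
$$

We claim that $\Ocal\to R\rho_*\Ocal_Y$ is an isomorphism. Both spaces
are flat over~$B$, so by base change we may assume that the family is
versal. Then $Y$ is smooth, and $\rho$ is proper and birational.
Locally, $\Ccal^k$ is a product of an affine space and of varieties
$\{\xi_1\xi_1'=\dots=\xi_j\xi_j'\}$. These are normal and toric, so they
have rational singularities. The relative coarse space of $Y$ has
quotient singularities, which are also rational. The claim follows.

The projection formula and the K\"unneth formula now identify the direct
image from $Y$ with $(R\pi_*V)^{\otimes k}\prod_it_i(x_i)$. The
identification is $S_k$-equivariant, and it remains to take invariants.
\end{proof}

This is the only place where the nodes of $\Ccal$ play a role, and it
explains why our formulas contain no boundary terms.

\subsection{Walls}

Fix a set of points, each declared heavy, open or light. Let $Y$ be the
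stack of stable expansions for (I$_d$) with $d\ge1$, or for (II$_d$)
with $d\ge2$. Let $Y^+$ be the corresponding stack for $d-1$.

In case (I) a \emph{cluster} is a set $I$ consisting of an open marking
and $d$ light points, and $m_I$ is the index of the marking. In case
(II) a cluster is a set of $d$ light points, and $m_I=1$. Let
$Z_I\subset Y$ be the locus where the points of $I$ coincide.

\begin{pro}\label{pro:wall}
\begin{enumerate}
\item[\rm(a)] The locus $Z_I$ is regularly embedded. Its conormal bundle
is $q\otimes P_d$ in case {\rm(I)} and $q\otimes(P_d-1)$ in case
{\rm(II)}.
\item[\rm(b)] If $I\ne J$ have a common point, then
$Z_I\cap Z_J=\emptyset$. The loci of pairwise disjoint clusters meet
transversally. Their intersection is the stack defined by the same rule
as~$Y$, with each of these clusters replaced by one heavy point.
\item[\rm(c)] Blow up $Y$ along $Z_I$ and take the $r$th root stack
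along the exceptional divisor~$E_I$. The fibre product of the resulting
stacks over~$Y$, for all clusters~$I$, is $b\colon Y^+\to Y$.
\item[\rm(d)] At any of the points $y$, the lines $q^+,\ell^+$ on $Y^+$
and $q,\ell$ on $Y$ satisfy
$$
q^+=b^*q\otimes\Ocal\Bigl(\sum_{I\ni y}E_I\Bigr),\qquad
\ell^+=b^*\ell\otimes\Ocal\Bigl(\sum_{I\ni y}\frac{m_I}rE_I\Bigr).
$$
\end{enumerate}
\end{pro}

\begin{proof}
Near a point of $Z_I$, choose a relative local coordinate $w$ on the
curve that vanishes at one point of $I$; in case (I) we choose the
marking. Let $w_j$ be its values at the other points of~$I$. Then
$Z_I=\{w_j=0\}$. The points move freely, so the functions $w_j$, taken
for all the clusters that have collided, define a smooth morphism to an
affine space. This proves (a) and the transversality in~(b).

A collided cluster may not meet any further point. A contracted
component with one node that carries the cluster is stable exactly when
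it carries another point. Thus the cluster behaves as one heavy point,
and the rest of (b) follows.

The morphism $b$ contracts the tails whose set of points is a cluster.
By stability such a tail is irreducible, and its points do not all
coincide. On coarse curves, a lifting to $Y^+$ is therefore given near
the cluster by the following data: a line bundle with a section
$\varepsilon$, and sections $w_j'$ of its dual without common zero, such
that $w_j=\varepsilon w_j'$. Here $w_j'$ are the positions of the points
in the coordinate $w/\varepsilon$ on the tail. These data form the
functor of points of the blowup, with $E_I=\{\varepsilon=0\}$.

Since $\varepsilon$ is the smoothing parameter of the new coarse node,
the stack structure at this node amounts to an $r$th root
of~$E_I$~\cite{Ol}. This proves~(c). Finally, (d) follows from
$dw=\varepsilon\,dw'$ and from \eqref{eq:Lprime}.
\end{proof}

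\section{Crossing the walls}\label{sec:walls}

\subsection{One blowup}

Let $\iota\colon Z\to Y$ be a regular embedding of codimension $s\ge1$,
with normal bundle~$N$. Let $b$ be the blowup along $Z$ followed by the
$r$th root along the exceptional divisor~$E$. Give $N^\vee$ degree~$1$.
The two expansions of $\Sym N^\vee=1/\lambda_{-1}(N^\vee)$ are
\begin{equation}\label{eq:twoexp}
\sum_{j\ge0}\Sym^jN^\vee
\qquad\text{and}\qquad
(-1)^s\sum_{j\ge s}\det N\otimes\Sym^{j-s}N ,
\end{equation}
where the $j$th terms have degrees $j$ and $-j$ respectively.

\begin{pro}\label{pro:blowup}
For $\alpha\in\frac1r\ZZ$ we have
$1=Rb_*\Ocal(\alpha E)+\iota_*\gamma_\alpha$ in $K(Y)$, where
$$
\gamma_\alpha=\sum_{\substack{j\ge0\\ \alpha+j<0}}\Sym^jN^\vee
+(-1)^s\sum_{\substack{j\ge s\\ \alpha-j\ge0}}
\det N\otimes\Sym^{j-s}N .
$$
\end{pro}

\begin{proof}
The direct image from the root stack replaces $\alpha$ by
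$\lfloor\alpha\rfloor$, and this does not change~$\gamma_\alpha$. So we
may assume that $\alpha\in\ZZ$ and that $b$ is the blowup. We have
$Rb_*\Ocal=\Ocal$ and $\Ocal(-E)|_E=\Ocal_{\PP(N)}(1)$.

If $\alpha<0$, the sheaf $\Ocal/\Ocal(\alpha E)$ has a filtration with
quotients $\Ocal_{\PP(N)}(j)$, $0\le j<-\alpha$. Their direct images are
$\Sym^jN^\vee$.

If $\alpha>0$, the sheaf $\Ocal(\alpha E)/\Ocal$ has a filtration with
quotients $\Ocal_{\PP(N)}(-j)$, $1\le j\le\alpha$. Their direct images
vanish for $j<s$, and have class
$(-1)^{s-1}\det N\otimes\Sym^{j-s}N$ for $j\ge s$.
\end{proof}

Suppose that $N^\vee$ is $q$ times a representation of a finite group,
and that $\mu$ is a homogeneous insertion of degree~$\alpha$. Comparing
the proposition with \eqref{eq:plus} and \eqref{eq:twoexp}, we obtain
\begin{equation}\label{eq:gamma}
\mu\,\gamma_\alpha=[\mu\,\Sym N^\vee]_+ .
\end{equation}

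\subsection{One wall}

From now on, extra points of the same kind are unordered, and $p$ always
denotes the projection to~$B$. Let $\bt=(t_i)$ and $\bh=(h_i)$ be
insertions at the markings. For the rule (I$_d$) set
$$
\Phi_d(\bt,\bh)=\sum Rp_*\Bigl(\prod_{x_i\text{ open}}t_i(x_i)
\prod_{x_i\text{ heavy}}h_i(x_i)\prod_{y\text{ light}}V(y)\Bigr).
$$
The sum is over the number of light points and over the set of open
markings, the latter in the sense of \eqref{eq:binomial}. For the rule
(II$_d$) and small $H\in\KK_+^1$ set
$$
\Theta_d(\bh,H)=\sum Rp_*\Bigl(\prod_ih_i(x_i)
\prod_{y\text{ heavy}}H(y)\prod_{y\text{ light}}V(y)\Bigr).
$$
Here $y$ runs over the extra points, and the sum is over the numbers of
heavy and of light ones. Both sums converge in $K(B)[[u]]$.

\begin{pro}\label{pro:cross}
We have
\begin{align*}
\Phi_d(\bt,\bh)&=\Phi_{d-1}\bigl(\bt,\ \bh+[\Box_d\bt]_+\bigr)
&&(d\ge1),\\
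\Theta_d(\bh,H)&=\Theta_{d-1}\bigl(\bh,\ H+[(1-q)\Box_d]_+\bigr)
&&(d\ge2).
\end{align*}
\end{pro}

\begin{proof}
We treat the two cases together. Let $Y$ be one of the stacks on the
left-hand side.

Step 1: homogeneous insertions. Write each insertion as a sum of terms
$E\ell^aq^{a'}$ with $E\in K(X)[[u]]$. By \eqref{eq:binomial}, we may
pass to the cover of $Y$ on which every point is labelled by one of
these terms. Modulo a power of $(u)$ this cover is finite. Let $G$ be
the product of the values of the labels.

For a cluster $I$, let $\alpha_I$ be the total degree of the labels of
its points, computed with $\deg\ell=m_I/r$. By
Proposition~\ref{pro:wall}(d), the product of the same labels on $Y^+$
is $b^*G\otimes\Ocal(\sum_I\alpha_IE_I)$. Let $K_I$ be the direct image
of $\Ocal(\alpha_IE_I)$ from the factor of $Y^+$ that corresponds
to~$I$. The centres are transversal, so the K\"unneth formula gives
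\begin{equation}\label{eq:kunneth}
Rb_*\Bigl(b^*G\otimes\Ocal\bigl(\textstyle\sum_I\alpha_IE_I\bigr)\Bigr)
=G\displaystyle\prod_IK_I .
\end{equation}
The K\"unneth isomorphism is compatible with permutations of the
factors. Hence \eqref{eq:kunneth} holds for unordered points, the
product being taken over the finite \'etale cover that parametrizes
clusters.

Step 2: expansion. Apply Proposition~\ref{pro:blowup} on this cover, and
then \eqref{eq:binomial}. We get
$$
G=G\prod_I\bigl(K_I+\iota_{I*}\gamma_{\alpha_I}\bigr)
=\sum_{\Ical}G\prod_{I\in\Ical}\iota_{I*}\gamma_{\alpha_I}
\prod_{I\notin\Ical}K_I ,
$$
where $\Ical$ runs over the sets of clusters. By
Proposition~\ref{pro:wall}(b), a term vanishes unless the clusters in
$\Ical$ are pairwise disjoint. By transversality, it is then the direct
image from $Z_\Ical=\bigcap_{I\in\Ical}Z_I$ of
\begin{equation}\label{eq:term}
G\prod_{I\in\Ical}\gamma_{\alpha_I}\prod_{I\notin\Ical}K_I .
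\end{equation}

Step 3: the new insertions. On $Z_\Ical$ each cluster $I\in\Ical$ has
become a heavy point of index~$m_I$. All the labels of $I$ are evaluated
at this point. By \eqref{eq:gamma}, their product $\mu$ combines with
$\gamma_{\alpha_I}$ into $[\mu\,\Sym N^\vee]_+$.

The group $S_d$ permutes the light points of $I$ without moving the
configuration. Pushing forward means summing over their labels and
taking $S_d$-invariants. By Proposition~\ref{pro:wall}(a) and
\eqref{eq:boxd}, the new heavy point receives the insertion
$$
\bigl[t_i\,(V^{\otimes d}\otimes\Sym(qP_d))^{S_d}\bigr]_+
=[\Box_dt_i]_+
$$
in case (I), and
$$
\bigl[(V^{\otimes d}\otimes\Sym(qP_d-q))^{S_d}\bigr]_+
=[(1-q)\Box_d]_+
$$
in case (II).

Step 4: the other clusters. If $I\notin\Ical$ meets a cluster of
$\Ical$, then $Z_I$ misses $Z_\Ical$, and $K_I$ restricts to~$\Ocal$.
The remaining clusters are exactly the clusters of the stack $Z_\Ical$.
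By transversality, their blowups commute with restriction to~$Z_\Ical$.
So we may apply \eqref{eq:kunneth} to $Z_\Ical$. It shows that
\eqref{eq:term} is the direct image from $Z_\Ical^+$ of the product of
all the insertions, old and new.

We have written the left-hand side as a sum over stacks for the rule
$d-1$. These have two kinds of heavy points: the old ones, and new ones
with the insertions of Step~3. By \eqref{eq:binomial}, this sum is the
right-hand side.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:family}}

Work modulo $(u)^{d+1}$. Then there are at most $d$ light points, and
$\Box_j=0$ for $j>d$. By Proposition~\ref{pro:light}, the left-hand side
of the theorem is $\Phi_d(\bt,0)$. Proposition~\ref{pro:cross} gives
$$
\Phi_d(\bt,0)=\Phi_0\bigl(\bt,[\Box\bt]_+-\bt\bigr).
$$
In (I$_0$) there is no difference between open and heavy markings. By
\eqref{eq:binomial}, the last expression therefore equals
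$\Theta_d([\Box\bt]_+,0)$.

We have $(1-q)\Box_1=V$. Applying Proposition~\ref{pro:cross} again, we
get
$$
\Theta_d([\Box\bt]_+,0)=\Theta_1([\Box\bt]_+,T-V).
$$
In (II$_1$) there is no difference between light and heavy points. So
their insertions $V$ and $T-V$ add up to~$T$, and we obtain the
right-hand side of the theorem. No ordering of the markings was
used.\qed

\begin{rem}
For $V=E\ell$ one finds $T=E\ell$ if $r\ge3$, and
$T=E\ell-\lambda^2E$ if $r=2$. Here is a check of the extra term.

Let $r=2$, $\Ccal=\PP^1$, $n=0$ and $E=-u$. Then $R\pi_*\Lcal=0$ and
$T=-u\ell-u^2$. The direct image of $\ell(y_1)\ell(y_2)$ from $B_2$ to
$\PP^1\times\PP^1$ is trivial. It is generated by the antisymmetric
section $\sqrt{dw_1}\sqrt{dw_2}/(w_1-w_2)$. So $k=2$ contributes $1$ to
the coefficient of $u^2$, and this cancels the contribution
$-\chi(\PP^1,\Ocal)$ of $k=1$.
\end{rem}

\begin{rem}
The spin structure entered the proof only through the rule
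\eqref{eq:Lprime}, and the same proof gives a more general statement.
Take any family of $r$-prestable curves. Call a \emph{weighted class} an
element $A\in K(\Ccal)$ together with numbers
$\nu_0,\dots,\nu_n\in\frac1r\ZZ$. On an expansion replace it by
$$
c^*A\otimes\Ocal\bigl(\textstyle\sum_er\nu_{i(e)}\Ecal_e\bigr),
$$
where $i(e)$ is the label of the marking on the tail, or $0$ if there is
none. Let $q$ be $\omega$ with all weights equal to~$1$.

Then Theorem~\ref{thm:family} holds when $V$ and the $t_i$ are sums of
weighted classes. One uses $\nu_i$ as the degree in $[\Box t_i]_+$, and
$\nu_0$ as the degree in~$T$. This covers, for example, any number of
$r$th roots of bundles $\omega_{\log}^{a}(-\sum m_ix_i)$, with
$\nu_0=a/r$ and $\nu_i=m_i/r$.
\end{rem}

\section{Givental's quantization}\label{sec:quant}

\subsection{The unstable terms}

For $b_1,\dots,b_n\in\KK_+$, let $\langle b_1,\dots,b_n\rangle_T$ be the
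untwisted invariant of genus~$0$ and degree~$0$ with $n$ ordered
insertions $b_i$ and any number of unordered insertions~$T$. Unstable
terms are omitted.

\begin{pro}\label{pro:unstable}
For $a,b\in\KK_+$ we have
$$
\langle[\Box a]_+,b\rangle_T=\Omega(\Box a,b),\qquad
\langle b\rangle_T=\Omega\bigl(\Box(1-q),b\bigr).
$$
\end{pro}

\begin{proof}
Consider $\PP^1$ with a point $x=0$ of index $m$ and a point $x'=\infty$.
It has a spin structure only if the index of $x'$ is~$m'$, and then
$\deg\Lcal=-(m+m')/r$. The automorphism group of this spin curve is
$$
\Gamma_m=\{(q,\ell)\in(\CC^*)^2:\ \ell^r=q^m\},
$$
where $q$ and $\ell$ are the characters at~$x$. The characters at $x'$
are $\bar q$ and $\bar\ell$. The space $H^1(\Lcal)$ is zero for $m<r$,
and it is the character $\ell/q$ for $m=r$. So the Witten class is the
element $w_m$ of \S\ref{sssec:loop}.

We now repeat Section~\ref{sec:walls} for the product of $X$ with the
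spaces of weighted stable spin curves of genus~$0$. The point $x'$ is
always heavy and carries~$b$. In the first identity $x$ is an open
marking carrying~$a$; in the second it is absent. The Witten class is
pulled back across each wall. Indeed, the bundles
$\Ocal_{\Ecal}(j\Ecal)$, $1\le j\le r$, have no cohomology on an
irreducible tail~$\Ecal$, so \eqref{eq:Lprime} does not change
$R\pi_*\Lcal$.

The proofs of Propositions~\ref{pro:wall} and~\ref{pro:cross} apply as
they stand, with one exception. Suppose that the points other than $x'$
form a single cluster. Then $Y$ is empty, since its curves are unstable,
whereas $Y^+$ is not. It parametrizes configurations in
$\PP^1\setminus\{x'\}$ whose points are not all equal. Thus
$$
Y^+=X\times[(N\setminus0)/(\Gamma_m\times S_d)].
$$
Here $N^\vee=qP_d$ in the first identity. In the second we use
translations to put the barycentre at~$0$; then $N^\vee=q(P_d-1)$ and
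$m=1$.

The class of $R\Gamma(N\setminus0,\Ocal)$ is the difference of the two
series \eqref{eq:twoexp}. Taking $\Gamma_m$-invariants means taking the
constant term. By \eqref{eq:Omega}, the space $Y^+$ contributes
$\Omega(\Box_da,b)$ in the first identity and
$\Omega(\Box_d(1-q),b)$ in the second.

When all collisions are allowed, every space in the sum is empty. Hence
the invariant that we reach after crossing all the walls is the sum of
these exceptional contributions. The sum runs over $d\ge1$ in the first
identity and over $d\ge2$ in the second. The missing values of $d$
contribute zero, since $\KK_+$ is isotropic.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We have $\bt'=[\Box\bt]_++T$. Expand $F_g(\bt')$ by \eqref{eq:binomial},
and collect the terms of degree $D$ in which exactly $n$ markings carry
$[\Box\bt]_+$.

Suppose that $D\ne0$ or $2g-2+n>0$. Apply Theorem~\ref{thm:family} to
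$B=[\bigsqcup_\bfm X^{r,\bfm}_{g,n,D}/S_n]$, multiply by $\Ocal^v$ and
take Euler characteristics. By \eqref{eq:Bk}, \eqref{eq:forget} and the
projection formula, the collected terms add up to the term $(n,D)$ of
$F_g^V(\bt)$.

There remain the terms with $D=0$ and $2g-2+n\le0$. Those with $n=0$ do
not depend on~$\bt$. For the others, put
$W(a,b)=\Omega(\Box a,[\Box b]_+)$. By
Proposition~\ref{pro:unstable}, the term $(g,n)=(0,1)$ equals
$W(1-q,\bt)$.

The term $(0,2)$ is the $S_2$-invariant part of
$\langle[\Box\bt]_+,[\Box\bt]_+\rangle_T$. It equals
$\frac12W(\bt,\bt)+\frac12\sigma(\bt)$, where $\sigma(\bt)$ is the trace
of the transposition. Summands exchanged by the transposition do not
contribute to its trace. So $\sigma$ is additive, and it involves only
the indices with $m=m'$.

Finally, $W$ is symmetric on~$\KK_+$. Indeed, with $e=(m+m')/r$,
$$
\frac V{1-q}+\overline{\Bigl(\frac V{1-q}\Bigr)}
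=\frac{V(\ell)-qV(\ell q^{-e})}{1-q}
$$
is a Laurent polynomial in each degree in~$u$. Hence so is
$\Box\overline\Box$, and $\Omega(\Box a,\Box b)=0$ for $a,b\in\KK_+$.
As $\KK_\pm$ are isotropic, this equation reads $W(a,b)-W(b,a)=0$.
Therefore $W(1-q,\bt)+\frac12W(\bt,\bt)$ differs from
$\frac12W(\bv,\bv)$ by a constant.\qed

\begin{rem}
Let $V=E\ell$ and consider only the indices $m<r$, as in~\cite{CZ}. Then
$\Box\overline\Box=1$, so $\Box$ is symplectic. It also
preserves~$\KK_-$. The quantization of such an operator is the
substitution $\bv\mapsto[\Box\bv]_+$ multiplied by the exponential of a
quadratic form~\cite[\S5]{Gi}. So, apart from the constants and
from~$\sigma$, Theorem~\ref{thm:main} says that twisting is the
quantization of~$\Box^{-1}$. In this setting $\sigma=0$ for odd~$r$.
\end{rem}

\section{Consequences}\label{sec:cons}

\subsection{Back to cohomology}

Fix a space $X^{r,\bfm}_{g,n,D}$, and let $\delta$ be the dimension of
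its virtual $r$-spin class. Let $\mathcal R$ be the $\CC$-algebra of
$K$-classes generated by the insertions and by the symmetric powers of
all $R\pi_*(\Lcal^a\otimes f^*E)$. It is stable under the Adams
operations. For $\alpha\in\mathcal R$, Theorem~\ref{thm:family} writes
$\chi(\Ocal^v\alpha)$ as an explicit finite combination of untwisted
invariants.

\begin{pro}\label{pro:coh}
There is a class $\beta\in\mathcal R$ with the following property. For
every $\alpha\in\mathcal R$, the number
$\chi(\Ocal^v\,\beta\,\Psi^k\alpha)$ is a polynomial in $k\ge1$, and its
coefficient of $k^\delta$ is
$$
\pm\int_{[X^{r,\bfm}_{g,n,D}]^v}\ch(\alpha).
$$
The sign depends only on the convention for~$c_W$.
\end{pro}

\begin{proof}
We pass to the model of~\cite{AJ}, in which the stabilizer of each node
acts faithfully on~$\Lcal$. Our space is a root stack over this model,
and all our classes are pulled back from it. So the Euler
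characteristics and the integrals do not change.

Let $M$ be a high power of $\omega_{\log}\otimes f^*\Ocal_X(3)$, where
$\Ocal_X(1)$ is very ample. Consider the vector bundle
$A=\pi_*M\oplus\pi_*(\Lcal\otimes M)$. It belongs to $\mathcal R$,
because $\omega_{\log}$ differs from $\Lcal^r$ only at the markings.

An automorphism that acts trivially on the fibre of $A$ is trivial on
the coarse curve, and trivial on $\Lcal$ away from the nodes. By
faithfulness at the nodes, it is the identity. Thus the trace on $A$
takes finitely many values on the inertia stack, and it equals $\rk A$
only at the identity.

Choose a polynomial $\varphi$ that equals $1$ to high order at $\rk A$
and vanishes to high order at the other values. Put $\beta=\varphi(A)$.
In the virtual Kawasaki formula~\cite{To}, this factor kills every
component of the inertia stack except the identity. What remains is the
integral, over the virtual fundamental class, of
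$$
\Bigl(\sum_jk^j\ch_j(\alpha)\Bigr)\cdot
(\pm c_W+\text{terms of higher degree}).
$$
The coefficient of $k^\delta$ is as stated.
\end{proof}

Each $\ch_d$ is a linear combination of the classes $\ch\circ\Psi^k$. So
the proposition recovers every twisted invariant of~\cite{CZ} whose
insertions are algebraic classes on~$X$.

\subsection{Duals and determinants}

Let $A=\Lcal^a\otimes f^*E$. By Serre duality
$(R\pi_*A)^\vee=-R\pi_*(A^\vee\otimes\omega)$, so $\mathcal R$ is closed
under duals.

The Kawasaki formula shows that
$\chi\bigl(\Ocal^v\alpha\,\Sym(\mp u_1R\pi_*A)\bigr)$ is a rational
function of~$u_1$. Indeed, on each component of the inertia stack the
last factor is a product of terms $(1-u_1\zeta e^x)^{\pm1}$, with
$\zeta$ a root of unity and $x$ nilpotent. In the expansion at
$u_1=\infty$, the coefficient of $(-u_1)^{\pm\rk R\pi_*A}$ is
$$
\chi\bigl(\Ocal^v\alpha\,(\det R\pi_*A)^{\pm1}\bigr).
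$$
Using several variables we reach all powers of the determinant. Hence
the untwisted potential also determines, in every genus, the $r$-spin
invariants with a level structure in the sense of~\cite{RZ}.

\subsection{Reading the formula backwards}

We have $T=V$ plus terms of order at least two in~$V$. So $V\mapsto T$
is a bijection from twists onto the small elements of~$\KK^1_+$.
Similarly, $t\mapsto[\Box t]_+$ is a bijection of~$\KK_+$. Therefore any
number of markings of index~$1$, with arbitrary insertions, can be
traded for a twist.

As an example, let $X$ be a point, $g=1$, and all indices equal to~$1$.
The space $\Mbar^{r,(1)}_{1,1}$ has one component $B^{(e)}$ for each
divisor $e$ of $r$, on which $\Lcal$ has order $e$ along the fibres.
There $R\pi_*\Lcal^a$ equals $\ell^a(1-q^{-1})$ if $e$ divides $a$, and
zero otherwise. Let $V_e$ be the sum of the terms $E_a\ell^a$ of $V$
with $e\mid a$. Theorem~\ref{thm:family} gives
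\begin{multline*}
\sum_{k\ge0}\chi\Bigl([\Mbar^{r,(1,\dots,1)}_{1,1+k}/S_k],\
\Ocal^v\,[\Box t]_+(x_1)\prod_jT(y_j)\Bigr)\\
=\sum_{e\mid r}\chi\Bigl(B^{(e)},\
\Ocal^v\,t\,\Sym\bigl((1-q^{-1})V_e\bigr)\Bigr).
\end{multline*}
Thus these invariants, with any number of markings, reduce to Euler
characteristics of line bundles on modular curves.

\end{document}
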